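\documentclass[11pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\TGA}{TGA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newcommand{\bfC}{\mathbf C}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

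\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Counting hyperbolic $3$--orbifolds with totally geodesic surfaces of prescribed areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix finitely many areas of totally geodesic surfaces of an arithmetic hyperbolic $3$--orbifold. We show that the number of commensurability classes containing an arithmetic orbifold of volume less than $V$ in which all of these areas occur is asymptotic to $cV^{2/3}(\log V)^{2^{2/3-r}-1}$, where $r\ge0$ is an integer attached to the areas. A formula of the same shape counts the maximal arithmetic orbifolds. Linowitz, McReynolds and Miller gave a lower bound of order $V^{2/3}$ for the first count and an upper bound of order $V^{26}$ for the second. When the areas come from a manifold, $r=0$ and their lower bound improves by a power of $\log V$. For orbifolds every value of $r$ occurs, and when $r\ge1$ that lower bound fails for arithmetic classes. If non-arithmetic classes are included, the count is infinite for all large $V$.
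\end{abstract}

\maketitle

\section{Introduction}

The lengths of the closed geodesics of an arithmetic hyperbolic $3$--manifold determine its commensurability class \cite{CHLR}. By work of McReynolds--Reid \cite{McR}, so do the isometry types of its totally geodesic surfaces, provided that there are any. Linowitz--McReynolds--Miller \cite{LMM} asked how much is retained by the areas of these surfaces. For an orientable, finite volume orbifold $M=\bfH^3/\Gamma$, their \emph{totally geodesic area set} $\TGA(M)$ is the set of coareas of the Fuchsian subgroups of $\Gamma$. Here a Fuchsian subgroup is one conjugate to a lattice in $\PSL(2,\bfR)$. As in the proofs in \cite{LMM}, it may have torsion and need not be the full stabilizer of its plane.

Let $M$ be arithmetic and let $\cA=\{A_1<\dots<A_s\}$ be a nonempty subset of $\TGA(M)$. Consider the arithmetic orbifolds $M'$ with $\cA\subset\TGA(M')$ and $\vol(M')<V$. Let $F(V)$ be the number of their commensurability classes, and let $G(V)$ be the number of isometry classes of those which are maximal. Theorems 1.1 and 1.3 of \cite{LMM} assert that, for large $V$ and with constants depending on $\cA$,
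\begin{equation}\label{eq:LMM}
F(V)\gg \frac{V^{2/3}}{\vol(M)^{16}}\qquad\text{and}\qquad G(V)\ll V^{26}.
\end{equation}
(The first is stated there without requiring $M'$ to be arithmetic, although only arithmetic orbifolds are constructed. Theorem \ref{thm:nonarith} below deals with that reading.)

In this paper we find the asymptotic behavior of both functions for every $\cA$. The answer involves the relative position of the surfaces. Two Fuchsian subgroups $\Delta,\Delta'$ of an arithmetic Kleinian group have the same invariant trace field $k$, and in \S\ref{sec:tgs} we attach to them a class $\lambda(\Delta,\Delta')\in k^\times/k^{\times2}$. It is the class of $\cosh^2\ell$ if their planes are at distance $\ell>0$, and of $\cos^2\vartheta$ if the planes meet at an angle $\vartheta\neq\pi/2$. The \emph{rank} $r(\cA)$ is the least possible $\mathbf F_2$--dimension of the span of $\lambda(\Delta_1,\Delta_2),\dots,\lambda(\Delta_1,\Delta_s)$, taken over all arithmetic Kleinian groups and all Fuchsian subgroups $\Delta_1,\dots,\Delta_s$ of coareas $A_1,\dots,A_s$. Thus $0\le r(\cA)\le s-1$.

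\begin{theorem}\label{thm:main}
Let $M$ be an arithmetic hyperbolic $3$--orbifold, let $\cA\subset\TGA(M)$ be finite and nonempty, and put $r=r(\cA)$. There are positive constants $c_F,c_G$, depending only on $\cA$, such that as $V\to\infty$,
\[F(V)\sim c_F\,V^{2/3}(\log V)^{2^{2/3-r}-1},\qquad G(V)\sim c_G\,V^{2/3}(\log V)^{2^{2/3-r}-1}.\]
\end{theorem}

The same holds if the surfaces are prescribed up to isometry (Theorem \ref{thm:general}). For $r=0$, and in particular for a single area, the exponent of $\log V$ is $2^{2/3}-1=0.587\ldots$. The rank also vanishes whenever the surfaces have no cone points.

\begin{cor}\label{cor:manifold}
Suppose that $\cA\subset2\pi\bfZ$, as is the case if $M$ is a manifold. Then $r(\cA)=0$. Moreover, the number of commensurability classes containing an arithmetic hyperbolic $3$--manifold $M'$ with $\cA\subset\TGA(M')$ and $\vol(M')<V$ has order of magnitude $V^{2/3}(\log V)^{2^{2/3}-1}$, and the constant in the lower bound is absolute.
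\end{cor}

For $r\geq1$ the exponent is negative, so that $F(V)=o(V^{2/3})$. This case does arise.

\begin{theorem}\label{thm:rank}
For every $r\ge0$ there is an arithmetic hyperbolic $3$--orbifold $M$ and a set $\cA\subset\TGA(M)$ of $r+1$ areas with $r(\cA)=r$. For example, $\{7\pi/20,\ 833\pi/15\}$ has rank one.
\end{theorem}

As a statement about arithmetic classes, the first bound in \eqref{eq:LMM} is therefore true exactly when $r(\cA)=0$. The step of \cite{LMM} which fails is Proposition 2.15, where the surfaces are moved to any quadratic extension of $k$ with prescribed splitting at finitely many primes. In fact there is a condition at every ramified prime outside a fixed finite set (Lemma \ref{lem:obstruction}). The existence of infinitely many classes \cite[Cor 1.2]{LMM} remains true, by Theorem \ref{thm:main}. If arithmeticity is dropped, the count is not even finite.

\begin{theorem}\label{thm:nonarith}
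Let $\cA$ be any finite set of coareas of Fuchsian groups. There is a number $V_0$ such that the compact hyperbolic $3$--orbifolds $M'$ with $\cA\subset\TGA(M')$ and $\vol(M')<V_0$ lie in infinitely many commensurability classes.
\end{theorem}

Besides \cite{LMM}, the closest earlier result is due to Linowitz--Meyer \cite[Thm B]{LM}. Using imaginary quadratic fields of prime discriminant, they give $\gg V^{2/3}/\log V$ incommensurable manifolds of volume less than $V$ whose smallest totally geodesic surfaces agree. A density zero statement for the classes containing a surface of bounded area appears in \cite[Cor 5.1]{LMPT}.

The exponent in Theorem \ref{thm:main} has a simple source. By Borel's volume formula \cite{Borel} and genus theory, a prime $\pp$ which ramifies in the invariant trace field contributes a factor $\N(\pp)^{3/2}/2$ to the volume, and only a proportion $2^{-r}$ of the primes may ramify. This restriction is a form of selectivity in the sense of Chinburg--Friedman \cite{CF}. For Bianchi groups, similar residue conditions occur in the classification of Fuchsian subgroups \cite{MR2,JM} and of finite subgroups \cite{Kr}. The main step of the proof is Proposition \ref{prop:transfer}, which moves surfaces from one trace field to another. It is modeled on the way governing fields control R\'edei symbols (see \cite{St}). The final count uses a method of Wirsing \cite{Wi}, and is a relative of the problem of counting integers with $nd(n)\le x$, solved in \cite{BR}.

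\section{Background}

\subsection{Notation}

Throughout, $k\subset\bfR$ is a totally real number field. A \emph{Kleinian extension} of $k$ is a field $K=k(\sqrt d)\subset\bfC$, where $d\in k$ is negative and all of its other conjugates are positive. We write $\sigma$ for complex conjugation. As $K$ has one complex place, its only automorphisms are $1$ and $\sigma$, and it is isomorphic to no other subfield of $\bfC$ that is not contained in $\bfR$. A \emph{Fuchsian algebra} is a quaternion algebra $B\subset\M(2,\bfR)$ over $k$ which is ramified at all real places but the identity. We put $B_K=B\otimes_kK\subset\M(2,\bfC)$.

For a quaternion algebra $D$, we write $x\mapsto\bar x$ for the standard involution, $\nrd$ for the reduced norm, $D^1$ for the elements of norm one, and $PD^\times$ for $D^\times$ modulo its center. The map $x\mapsto gxg^{-1}$ is denoted $\Int(g)$. The absolute norm of an ideal is $\N(\cdot)$.

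Let $S$ be a finite set of places of $k$ which contains the archimedean and dyadic places, and for which the ring $R$ of $S$--integers is a principal ideal domain. Put $k_S=\prod_{v\in S}k_v$. For a finite extension $L/k$, put $L_S=L\otimes_kk_S$ and let $R_L$ be the integral closure of $R$ in $L$. A prime of $L$ is said to lie outside a set of places of $k$ if the prime below it does.

\subsection{Number theoretic preliminaries}\label{sec:nt}

For each prime $\pp\notin S$ choose a generator $\pi_\pp$ of $\pp R$. The letter $T$ will denote a finite set of such primes. Let $\Sigma(T)<k^\times/k^{\times2}$ be the group of classes with even valuation outside $S\cup T$. It is generated by $\Sigma=R^\times/R^{\times2}$ and the $\pi_\pp$ with $\pp\in T$, and has order $2^{\abs S+\abs T}$. Define
\[W(T)=\{a\in\Sigma : a\in k_\pp^{\times2}\text{ for all }\pp\in T\}.\]
The group $Y=k_S^\times/k_S^{\times2}$ has order $4^{\abs S}$, and the product of the Hilbert symbols at $S$ is a perfect pairing on it.

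\begin{lemma}\label{lem:perp}
The map $\Sigma\to Y$ is injective, and the image of $\Sigma(T)$ in $Y$ is $W(T)^\perp$.
\end{lemma}
\begin{proof}
The square root of a class in the kernel generates an unramified extension in which every place of $S$ splits. This extension is trivial because $R$ is principal. By Hilbert reciprocity $\Sigma$ is isotropic, so $\Sigma^\perp=\Sigma$ by comparing orders. Reciprocity also shows that $a\in\Sigma$ is orthogonal to $\pi_\pp$ exactly when $a$ is a square in $k_\pp$. Hence the annihilator of the image of $\Sigma(T)$ is $W(T)$.
\end{proof}

Given a subgroup $W<\Sigma$, let $L=k(\sqrt W)$ and let $\cP_W$ be the set of primes outside $S$ which split completely in $L$. Thus $W\subset W(T)$ if and only if $T\subset\cP_W$. Let $C_W$ be the group of fractional ideals of $R_L$, modulo squares and modulo the ideals $(\Theta)$ with $\Theta\in L^\times\cap L_S^{\times2}$. It is a quotient of a ray class group, hence a finite elementary abelian $2$--group, which we write additively.

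Choose one element in each $\mathrm{Gal}(L/k)$--orbit in $C_W$. For $\pp\in\cP_W$ the classes of the primes above $\pp$ form an orbit. Let $\rho_W(\pp)$ be the chosen element of this orbit, and fix a prime $\tilde\pp$ above $\pp$ in that class. Put $\rho_W(T)=\sum_{\pp\in T}\rho_W(\pp)$. By the prime ideal theorem for ray classes \cite[Ch 7]{Na}, for each chosen element $c$,
\begin{equation}\label{eq:pnt}
\#\{\pp\in\cP_W:\N(\pp)\le x,\ \rho_W(\pp)=c\}=\mu_c\frac x{\log x}+O\Big(\frac x{\log^2x}\Big),
\end{equation}
where $\mu_c$ is the size of the orbit of $c$ divided by $\abs{C_W}[L:k]$. The $\mu_c$ sum to $2^{-\dim W}$.

For a Kleinian extension $K=k(\sqrt d)$, let $T(K)$ be the set of primes outside $S$ which ramify in $K$, let $W(K)=W(T(K))$, and let $\delta(K)$ be the image of $d$ in $Y$. The \emph{type} of $K$ is the triple
\[\big(\delta(K),\ W(K),\ \rho_{W(K)}(T(K))\big).\]
There are finitely many types.

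\begin{lemma}\label{lem:theta}
Let $K=k(\sqrt d)$ be a Kleinian extension, $T=T(K)$, $W<W(K)$ and $L=k(\sqrt W)$. Let $T'\subset\cP_W$ satisfy $\rho_W(T')=\rho_W(T)$. There is a unique Kleinian extension $K'$ with $T(K')=T'$ and $\delta(K')=\delta(K)$. It equals $k(\sqrt{d'})$ with $d'=d\N_{L/k}(\Theta)$, for some $\Theta\in L^\times\cap L_S^{\times2}$ which has even valuation outside $S\cup T\cup T'$.
\end{lemma}
\begin{proof}
By hypothesis $\prod_{\pp\in T}\tilde\pp\prod_{\pp\in T'}\tilde\pp$ is a square times $(\Theta)$, with $\Theta\in L_S^{\times2}$. Then $d'$ and $d$ have the same image in $Y$, and the primes outside $S$ at which $d'$ has odd valuation are those of $T'$. Uniqueness follows from Lemma \ref{lem:perp}.
\end{proof}

Define the weights $w(\pp)=2^{-2/3}\N(\pp)>1$, $\ w(T)=\prod_{\pp\in T}w(\pp)$ and $w(K)=w(T(K))$.

\begin{proposition}\label{prop:count}
Let $(\delta,W,c_0)$ be the type of some Kleinian extension, and put $\kappa=2^{2/3-\dim W}$. The number of Kleinian extensions $K$ of this type with $w(K)\le x$ is asymptotic to a positive multiple of $x(\log x)^{\kappa-1}$.
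\end{proposition}
\begin{proof}
Write $\rho=\rho_W$, let $C<C_W$ be generated by the values of $\rho$, and let $T$ run over the finite subsets of $\cP_W$. Note that $c_0\in C$. By Lemma \ref{lem:theta} we must count the sets $T$ with $w(T)\le x$, $\rho(T)=c_0$ and $W(T)=W$. Let $n(x)$ be the count without the last condition. We show that $n(x)$ has the stated asymptotic form. This suffices, since the same result for the groups strictly containing $W$ shows that the sets with $W(T)\neq W$ are negligible.

By \eqref{eq:pnt}, the number of $\pp$ with $w(\pp)\le x$ and $\rho(\pp)=c$ is $\kappa_cx/\log x+O(x/\log^2x)$. Here $\sum_{c\in C}\kappa_c=\kappa$, and the $c$ with $\kappa_c>0$ generate $C$. By partial summation, $\sum_{\rho(\pp)=c}w(\pp)^{-1-\epsilon}-\kappa_c\log(1/\epsilon)$ has a limit as $\epsilon\to0^+$. So for each character $\chi$ of $C$ there is $a_\chi>0$ with
\[\sum_T\frac{\chi(\rho(T))}{w(T)^{1+\epsilon}}=\prod_{\pp\in\cP_W}\Big(1+\frac{\chi(\rho(\pp))}{w(\pp)^{1+\epsilon}}\Big)\sim a_\chi\,\epsilon^{-\sum_c\chi(c)\kappa_c}.\]
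If $\chi\ne1$ then $\sum_c\chi(c)\kappa_c<\kappa$. Orthogonality and Karamata's Tauberian theorem \cite[Ch II.7]{Te} now give a constant $a>0$ such that, for every $c\in C$,
\[m_c(x):=\sum_{w(T)\le x,\ \rho(T)=c}\frac1{w(T)}\sim a(\log x)^\kappa.\]
Put $m=\sum_cm_c$. For $y\geq1$ let $\Psi_c(y)$ be the sum of $\log w(\pp)$ over the $\pp$ with $w(\pp)\le y$ and $\rho(\pp)=c$, so that $\Psi_c(y)=\kappa_cy+O(y/\log2y)$. Writing $\log w(T)$ as a sum over $\pp\in T$, we get
\[\sum_{w(T)\le x,\ \rho(T)=c_0}\log w(T)=\sum_{w(T)\le x}\Psi_{c_0-\rho(T)}\Big(\frac x{w(T)}\Big)+O\Big(\sum_{w(T)\le x}\sqrt{\frac x{w(T)}}\,\Big),\]
where the error accounts for a repeated prime. The right side is
\[x\sum_c\kappa_c\,m_{c_0-c}(x)+O\Big(x\sum_{w(T)\le x}\frac1{w(T)\log(2x/w(T))}\Big).\]
For any fixed $y>1$ the last sum is at most $m(x)/\log2y+(m(x)-m(x/y))/\log2$, so it is $o(m(x))$. The left side is therefore asymptotic to $a\kappa x(\log x)^\kappa$. It lies between $(1-\epsilon)(n(x)-n(x^{1-\epsilon}))\log x$ and $n(x)\log x$, and $n(x^{1-\epsilon})\le x^{1-\epsilon}m(x)$. Hence $n(x)\sim a\kappa x(\log x)^{\kappa-1}$.
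\end{proof}

\subsection{Arithmetic lattices}\label{sec:lattices}

We use the following standard facts, for which see \cite{Borel} and \cite[Chs 7--9, 11]{MR}. Let $\Gamma$ be an arithmetic Fuchsian or Kleinian group with invariant quaternion algebra $D$, and let $\Gamma^{(2)}$ be the subgroup generated by squares.
\begin{enumerate}
\item We have $\Gamma<PD^\times$. The norm one lifts of $\Gamma^{(2)}$ span an order of $D$ over the integers of its center. We call it the \emph{order of $\Gamma$}; it is normalized by $\Gamma$.
\item The invariant trace field and $D$ form a complete commensurability invariant. There are finitely many conjugacy classes of arithmetic Fuchsian groups of a given coarea.
\item If $\Gamma$ is Kleinian and contains a lattice $\Delta<\PSL(2,\bfR)$, then $\Delta$ is arithmetic with some Fuchsian algebra $B/k$. The invariant trace field of $\Gamma$ is a Kleinian extension $K$ of $k$, and $D=B_K$.
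\item An element of $K^\times$ is a reduced norm from $B_K$ if and only if it is positive at every real place. The group $B_K^1$ is dense in its finite adelic points (\emph{strong approximation}).
\end{enumerate}

\subsection{The relative position of two surfaces}\label{sec:tgs}

Let $B,D$ be Fuchsian algebras over $k$, let $K=k(\sqrt d)$ be a Kleinian extension, and let $\phi\colon D\to B_K$ be an embedding of $k$--algebras. For $x\in B_K$ put $x^*=\sigma(\bar x)$. By the Skolem--Noether theorem,
\[\phi=\Int(h)\circ\sigma\circ\phi\]
for some $h\in B_K^\times$, unique up to $K^\times$. Applying $\sigma$ shows that $h\sigma(h)$ is central. So $h^*$ is $h$ times an element of $K$, necessarily of norm one. By Hilbert's Theorem 90 we may rescale so that $h^*=h$, that is,
\[h=x+\sqrt d\,b\qquad\text{with } x\in k,\ b\in B,\ \tr b=0.\]
Now $h$ is unique up to $k^\times$, and we define $\lambda(\phi)\in k^\times/k^{\times2}$ to be the class of $\nrd(h)=x^2-db^2$. Replacing $\phi$ by $\Int(u)\circ\phi$ with $u\in B_K^1$ replaces $h$ by $uhu^*$, which has the same norm. For Fuchsian subgroups $\Delta,\Delta'$ of an arithmetic Kleinian group, conjugate $\Delta$ into $\PSL(2,\bfR)$, let $B$ and $D\subset B_K$ be their algebras, and let $\lambda(\Delta,\Delta')$ be the invariant of this inclusion.

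The maps $\sigma$ and $\Int(h)\circ\sigma$ are the reflections in the planes of $B$ and $\phi(D)$, so $h$ is the product of these reflections. If the planes meet at angle $\vartheta$ or are at distance $\ell$, then respectively
\begin{equation}\label{eq:angle}
x^2/\nrd(h)=\cos^2\vartheta\qquad\text{or}\qquad x^2/\nrd(h)=\cosh^2\ell.
\end{equation}
This is the description given in the introduction. We also have, in the Brauer group of $k$,
\begin{equation}\label{eq:brauer}
[B]+[D]=[(d,\lambda(\phi))].
\end{equation}
Indeed, $B\otimes_k(d,1)$ is generated by $B_K$ and an element $j$ with $j^2=1$ which acts on $B_K$ as $\sigma$. The element $hj$ centralizes $\phi(D)$, anticommutes with $\sqrt d$ and has square $\nrd(h)$. Hence $B\otimes_k(d,1)\cong D\otimes_k(d,\nrd h)$.

\subsection{The volume formula}\label{sec:volume}

Let $B$ be a Fuchsian algebra which splits at every prime outside $S$, and fix a maximal $R$--order $\cO$ of $B$. For a Kleinian extension $K$, the order $\cE_K=\cO\otimes_RR_K$ is locally a full matrix ring, hence maximal. Let $\Lambda_K<PB_K^\times$ be its normalizer. An element of $\Lambda_K$ lies in $K_\PP^\times\cE_{K,\PP}^\times$ for every $\PP$ outside $S$. So its norm has even valuation outside $S$, and if its norm is a square then it lies in the image $P\cE_K^1$ of $\cE_K^1$. In particular $\Lambda_K^{(2)}\subset P\cE^1_K$.

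Let $K_f$ be the non-archimedean part of $K_S$ and put $\cG=P(B\otimes_kK_f)^\times$. The reduced norm induces $\nu\colon\cG\to K_f^\times/K_f^{\times2}$, whose kernel $\cG^1$ is open. By strong approximation $P\cE_K^1$ is dense in $\cG^1$, so the closure of $\Lambda_K$ in $\cG$ is $\overline\Lambda_K=\cG^1\Lambda_K$. For a compact open subgroup $U<\overline\Lambda_K$ put $\Gamma_U=\Lambda_K\cap U$, a dense subgroup of $U$. Finally, let
\[z(K)=\prod_{\PP\text{ outside }S}(1-\N(\PP)^{-2})^{-1},\qquad z_S=\prod_{\pp\notin S}(1-\N(\pp)^{-2})^{-2},\]
so that $1\le z(K)\le z_S$.

\begin{proposition}\label{prop:volume}
The group $\Gamma_U$ is an arithmetic Kleinian group, and
\[\covol(\Gamma_U)=\beta\,z(K)\,w(K)^{3/2},\]
where $\beta>0$ depends only on $B$, $W(K)$ and the pair $(K_S,U)$ up to $k_S$--isomorphism.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be a maximal order over the full ring of integers of $K$ with $R_K\mathcal M=\cE_K$. By Borel's formula \cite[\S11.1]{MR},
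\[\covol(P\mathcal M^1)=\frac{\abs{\mathrm{disc}\,K}^{3/2}\zeta_K(2)}{(4\pi^2)^{[K:\bfQ]-1}}\prod_{\PP\in\Ram_f(B_K)}(\N(\PP)-1).\]
Let $\Gamma_U^1=P\cE_K^1\cap U$. By density, the ratio of the covolumes of $\Gamma_U^1$ and $P\mathcal M^1$ is the inverse of the ratio of the Haar measures of their closures in $\cG^1$. All local maximal orders are conjugate, so this ratio is determined by $B$ and $(K_S,U)$. With $T=T(K)$, it follows that $\covol(\Gamma_U^1)$ is $z(K)\prod_{\pp\in T}\N(\pp)^{3/2}$ times a constant of the allowed kind. It remains to show that $[\Gamma_U:\Gamma_U^1]$ is $2^{\abs T}$ times such a constant.

The reduced norm embeds $\Gamma_U/\Gamma_U^1$ in $K^\times/K^{\times2}$, and by density the image maps onto $\nu(U)$. The kernel of this last map lies in the group $Z$ of classes which have even valuation outside $S$ and are squares in $K_S$. We claim that it equals $Z$. Given $\alpha\in Z$, choose $a\in B_K^\times$ of norm $\alpha$. At each prime $\PP$ choose a local element $a_\PP$ of norm $\alpha$ which is scalar if $\PP$ lies over $S$, lies in $K_\PP^\times\cE_{K,\PP}^\times$ otherwise, and equals $a$ for almost all $\PP$. Approximating $(a_\PP a^{-1})_\PP$ by $a_1\in B_K^1$ gives $a_1a\in\Gamma_U$. Hence $[\Gamma_U:\Gamma_U^1]=\abs{\nu(U)}\abs Z$.

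If $\alpha\in Z$, then $\N_{K/k}(\alpha)$ lies in the kernel of $\Sigma\to Y$, so it is a square. By Hilbert's Theorem 90, $\alpha\in k^\times K^{\times2}$. Let $X<Y$ be the group of classes which become squares in $K_S$. Then $Z$ is the preimage of $X$ in $\Sigma(T)$, modulo $\{1,d\}$. By Lemma \ref{lem:perp},
\[\abs Z=2^{\abs S+\abs T-1}\,\frac{\abs{X\cap W(K)^\perp}}{\abs{W(K)^\perp}},\]
which has the required form.
\end{proof}

\section{Changing the invariant trace field}\label{sec:transfer}

Keep the notation of \S\ref{sec:volume}. Let $D$ be a second Fuchsian algebra which splits at every prime outside $S$, with a maximal $R$--order $\cO_D$. An embedding $\phi\colon D\to B_K$ is \emph{integral} if $\phi(\cO_D)\subset\cE_K$. In that case $R_K\phi(\cO_D)=\cE_K$, since the left side is a maximal order.

For each $\pp\notin S$, identify the completions of $\cO$ and $\cO_D$ with $\M(2,R_\pp)$. At a prime $\PP$ of $K$ above $\pp$, any embedding $\phi$ then has the form $\Int(m_\PP)$ with $m_\PP\in\GL(2,K_\PP)$. It is integral if and only if every $m_\PP$ lies in $K_\PP^\times\GL(2,R_{K,\PP})$.

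\begin{lemma}\label{lem:obstruction}
If $\phi\colon D\to B_K$ is integral, then $\lambda(\phi)\in W(K)$.
\end{lemma}
\begin{proof}
Let $\pp\notin S$. Over $K\otimes_kk_\pp$ we have $\phi=\Int(u)$ with $u\in\GL(2,R_K\otimes_RR_\pp)$. So $h$ is a scalar multiple of $u\sigma(u)^{-1}$, and hence of $uu^*$. Both $h$ and $uu^*$ are fixed by $*$, so $h\in k_\pp^\times uu^*$. Up to squares, $\lambda(\phi)$ is therefore the norm of the unit $\det u$. This has even valuation. If $\pp$ ramifies in $K$ it is a square, because $\pp$ is odd.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $K,K'$ be Kleinian extensions, and put $T=T(K)$, $T'=T(K')$ and $W=W(K')$. Suppose that
\[\delta(K)=\delta(K'),\qquad W\subset W(K),\qquad\rho_W(T)=\rho_W(T').\]
Then there is an identification of $k_S$--algebras $K_S=K'_S$, independent of $B$ and $D$, with the following property. For every integral $\phi\colon D\to B_K$ with $\lambda(\phi)\in W$ there is an integral $\phi'\colon D\to B_{K'}$ such that $\phi$ and $\phi'$, viewed as maps into $B\otimes_kK_f$, are conjugate under $\cG^1$. If $K$ and $K'$ have the same type, the same identification also works with $K$ and $K'$ exchanged.
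\end{proposition}
\begin{proof}
Let $L=k(\sqrt W)$, and take $d'=d\N_{L/k}(\Theta)$ as in Lemma \ref{lem:theta}. Write $\Theta=H^2$ with $H\in L_S^\times$, and identify $K'_S$ with $K_S$ by $\sqrt{d'}=\N_{L/k}(H)\sqrt d$. Inverting $\Theta$ and $H$ gives the same identification, so the last assertion follows from the rest.

\emph{Step 1: preparation.} Let $h=x+\sqrt d\,b$ be attached to $\phi$, and put $\lambda=\nrd(h)$. Let $E=k[t]/(t^2-\lambda)$, with the involution $\tau(t)=-t$. If $E$ is a field, embed it in $L$ and put $\theta=\N_{L/E}(\Theta)$ and $\eta=\N_{L/E}(H)$. If $E=k\times k$, put $\theta=(\N_{L/k}(\Theta),1)$ and $\eta=(\N_{L/k}(H),1)$. In both cases $\theta$ has even valuation outside $S\cup T\cup T'$, we have $d'=\theta\tau(\theta)d$, and over $k_S$ we have
\[\theta=\eta^2,\qquad\sqrt{d'}=\eta\tau(\eta)\sqrt d.\]
Define $\gamma,\gamma'\in E$ and $x',y\in k$ by
\[\gamma=x+t,\qquad\gamma'=\theta\gamma=x'+yt.\]
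Then $\gamma\tau(\gamma)=db^2$ and $\gamma'\tau(\gamma')=d'b^2$. We want $b^2\ne0$ and $y\ne0$, which excludes at most three values of $x$. We are free to conjugate $\phi$ by $\cE_K^1$, and this does not change $\lambda$. As $\cE_K^1$ contains a lattice, it can move the plane of $\phi(D)$ arbitrarily far from that of $B$. By \eqref{eq:angle} this makes $\abs x$ arbitrarily large, so we may assume that $b^2\neq0$ and $y\ne0$.

\emph{Step 2: an embedding over $K'$.} Put
\[g=\gamma+\sqrt d\,b\in B\otimes K\otimes E,\qquad g'=\gamma'+\sqrt{d'}\,b\in B\otimes K'\otimes E,\]
with tensor products over $k$. Let $\sigma$ act on the second factor and $\tau$ on the third. Multiplying out gives
\begin{equation}\label{eq:identities}
\begin{gathered}
\nrd(g)=2t\gamma,\qquad\nrd(g')=2yt\gamma'=y\theta\nrd(g),\\
h\,\sigma(g)=tg,\qquad\gamma\,\tau(g)=\sqrt d\,gb,\qquad\gamma'\tau(g')=\sqrt{d'}\,g'b.
\end{gathered}
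\end{equation}
In particular $g$ and $g'$ are invertible. Let $\psi=\Int(g)^{-1}\circ\phi$. Since $\sigma\circ\phi=\Int(h)^{-1}\circ\phi$ and $\tau\circ\phi=\phi$, these identities give
\[\sigma\circ\psi=\psi,\qquad\tau\circ\psi=\Int(b)^{-1}\circ\psi.\]
By the first equation, $\psi$ maps $D$ into $B\otimes E$. So we may form $\phi_1=\Int(g')\circ\psi$. By the second, $\tau\circ\phi_1=\Int(g'b)\circ\Int(b)^{-1}\circ\psi=\phi_1$. Thus $\phi_1$ is an embedding $D\to B_{K'}$.

\emph{Step 3: the places in $S$.} In $B\otimes K_S\otimes E$ put $e=\eta^{-1}g'g^{-1}$. By \eqref{eq:identities},
\[\tau(e)=\frac1{\tau(\eta)}\cdot\frac{\sqrt{d'}}{\sqrt d}\cdot\frac\gamma{\gamma'}\;g'g^{-1}=e,\qquad\nrd(e)=\frac{y\theta}{\eta^2}=y.\]
So $e\in B\otimes K_S$, and $\phi_1=\Int(e)\circ\phi$ over $K_S$. As $B_{K'}$ is ramified at the real places of $K'$, the norm $y$ is positive at each of them.

\emph{Step 4: the primes outside $S$.} Let $\pp\notin S$, and let $Q$ be the unramified quadratic extension of $k_\pp$, with normalized valuation $v$. Since $\pp$ is odd and $\lambda$ has even valuation, we may fix a $k$--algebra map $E\to Q$. Then $\psi=\Int(m)$ with $m\in\GL(2,Q)$. Put
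\[n_\pp=v(\nrd(g')\det m).\]
At a prime $\PP$ of $K'$ above $\pp$ write $\phi_1=\Int(m_\PP)$. Over the compositum $QK'_\PP$, which is unramified over $K'_\PP$, the matrix $m_\PP$ is a scalar multiple of $g'm$. Therefore
\begin{equation}\label{eq:parity}
v_\PP(\det m_\PP)\equiv\begin{cases}n_\pp,&\pp\notin T',\\0,&\pp\in T'\end{cases}\pmod2.
\end{equation}
The same reasoning applies to the integral embedding $\phi=\Int(g)\circ\psi$, and shows that $v(\nrd(g)\det m)$ is even for $\pp\notin T$. So for $\pp\notin T\cup T'$ we have $n_\pp\equiv v(y\theta)\equiv v_\pp(y)\pmod2$.

Multiplying together some of the $\pi_\pp$ with $\pp\in T$, we obtain $c\in\Sigma(T)$ with $n_\pp\equiv v_\pp(cy)$ for all $\pp\notin S\cup T'$. By Lemma \ref{lem:perp}, the image of $c$ in $Y$ lies in $W(T)^\perp\subset W(T')^\perp$, which is the image of $\Sigma(T')$. After multiplying by an element of $\Sigma(T')$ we may thus assume that $c$ is a square in $k_S$, without disturbing these congruences. By \eqref{eq:parity}, $v_\PP(\det m_\PP)\equiv v_\PP(cy)$ for every prime $\PP$ of $K'$ outside $S$, both sides being even over $T'$.

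\emph{Step 5: conclusion.} As $cy$ is positive at the real places of $K'$, there is $a\in B_{K'}^\times$ with $\nrd(a)=(cy)^{-1}$. For $\PP$ outside $S$ the determinant of $am_\PP$ has even valuation, so
\[am_\PP\in\SL(2,K'_\PP)\cdot K_\PP'^{\times}\GL(2,R_{K',\PP}).\]
For almost all $\PP$ the first factor can be omitted, since $\Int(a)\circ\phi_1$ maps $\cO_D$ into $\cE_{K',\PP}$. By strong approximation there is $a_1\in B_{K'}^1$ such that $\phi'=\Int(a_1a)\circ\phi_1$ is integral. Over $K_S$ we have $\phi'=\Int(a_1ae)\circ\phi$, and $\nrd(a_1ae)=c^{-1}$ is a square. So $a_1ae$ defines an element of $\cG^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We prove a more general statement. Let $\cF_1,\dots,\cF_s$ be finite sets of arithmetic Fuchsian groups. Call an arithmetic Kleinian group \emph{admissible} if, for each $i$, it has a subgroup $\Delta_i$ conjugate to a member of $\cF_i$. Define $F(V)$, $G(V)$ and the rank $r$ as in the introduction, using admissible groups and such subgroups.

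\begin{theorem}\label{thm:general}
If an admissible group exists, then $F(V)$ and $G(V)$ are each asymptotic to a positive multiple of $V^{2/3}(\log V)^{2^{2/3-r}-1}$.
\end{theorem}

Theorem \ref{thm:main} is the case in which $\cF_i$ represents the conjugacy classes of arithmetic Fuchsian groups of coarea $A_i$. Taking each $\cF_i$ to be a single group prescribes the surfaces up to isometry. For two incommensurable surfaces, \eqref{eq:brauer} then gives $r=1$.

A group containing an admissible group is admissible, so $F(V)$ may be computed from the maximal admissible groups. Only finitely many fields $k$ occur, and their contributions add. We therefore fix one $k$ which occurs for an admissible group, and assume that every member of $\cF=\bigcup\cF_i$ has invariant trace field $k$. Let $B_1,\dots,B_n$ represent the isomorphism classes of their algebras, and conjugate each $\Delta\in\cF$ so that its algebra is some $B_j$. Two orders in an algebra agree at almost all primes. So we may choose $S$ so large that the $B_j$ split outside $S$, and that the orders of all $\Delta\in\cF$ with algebra $B_j$ span one and the same maximal $R$--order $\cO_j$. Any larger $S$ has the same properties. We apply \S\ref{sec:volume} and \S\ref{sec:transfer} with $B$ and $D$ among the $B_j$, writing $\Lambda_{K,j}$ for $\Lambda_K$ when the index matters.

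\begin{lemma}\label{lem:contain}
Let $\Delta\in\cF$ have algebra $D$, and let $U<\overline\Lambda_K$ be compact and open. Then $\Gamma_U$ contains a conjugate of $\Delta$ if and only if there is an integral $\phi\colon D\to B_K$ such that some $\cG^1$--conjugate of $\phi(\Delta)$ lies in $U$. In that case the order of $\Gamma_U$ spans $\cE_K$ over $R_K$.
\end{lemma}
\begin{proof}
A conjugation carrying $\Delta$ into $\Gamma_U$ carries the lifts of $\Delta^{(2)}$ into $\cE_K^1$. It therefore restricts to an integral embedding $\phi$ of $D$, and the last assertion follows from $R_K\phi(\cO_D)=\cE_K$. Conversely, let $\phi$ be integral. As $\Delta$ normalizes $\cO_D$, we have $\phi(\Delta)<\Lambda_K$. Since $\cG^1=(U\cap\cG^1)P\cE_K^1$, if a $\cG^1$--conjugate of $\phi(\Delta)$ lies in $U$, then so does a $P\cE_K^1$--conjugate. That conjugate lies in $\Gamma_U$.
\end{proof}

Define the \emph{label} of an admissible group to be the least $j$ for which it contains a conjugate of a member of $\cF_1$ with algebra $B_j$.

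\begin{lemma}\label{lem:maximal}
Fix $K$ and $j$. The map $U\mapsto\bfH^3/\Gamma_U$ induces a bijection between the following finite sets:
\begin{enumerate}
\item the maximal compact subgroups $U<\overline\Lambda_{K,j}$ for which $\Gamma_U$ is admissible with label $j$, up to conjugacy under $\overline\Lambda_{K,j}\rtimes\langle\sigma\rangle$;
\item the isometry classes of maximal admissible orbifolds with invariant trace field $K$ and label $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A compact subgroup of $\overline\Lambda_K$ fixes a point in the product of the Bruhat--Tits trees of $\cG$, each coordinate of which is a vertex or the midpoint of an edge. The stabilizers of such points are compact and open, and $\cG^1$ has finitely many orbits on them. So maximal compact subgroups are open and fall into finitely many conjugacy classes.

Suppose that $\Gamma$ has invariant trace field $K$ and contains a member of $\cF$ with algebra $B=B_j$. The $R_K$--span of its order is an order containing $\cO_j$, so it is $\cE_K$. Hence $\Gamma<\Lambda_K$. The closure $U$ of $\Gamma$ is compact and open, because $\Gamma$ is commensurable with the group $P\mathcal M^1$ above. Thus $\Gamma<\Gamma_U$. If $\Gamma$ is maximal then $\Gamma=\Gamma_U$, and $U$ is maximal since $\Gamma_{U'}$ is dense in $U'$ for every compact open $U'$.

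Conversely, let $U$ be as in (1). By Lemma \ref{lem:contain}, the order of any lattice containing $\Gamma_U$ spans $\cE_K$. Such a lattice lies in $\Lambda_K$ and has closure $U$, so it equals $\Gamma_U$.

Finally, an isometry conjugating $\Gamma_U$ to $\Gamma_{U'}$ preserves $\cE_K$, again by Lemma \ref{lem:contain}. It therefore lies in $\Lambda_K\rtimes\langle\sigma\rangle$. As $U$ is open, conjugacy of $U$ and $U'$ under this group is the same as conjugacy under $\overline\Lambda_K\rtimes\langle\sigma\rangle$.
\end{proof}

\begin{proposition}\label{prop:list}
To each type one can attach a list of positive numbers $\beta_1,\dots,\beta_q$, possibly empty, and a partition of $\{1,\dots,q\}$, such that the following holds for every $K$ of that type. The maximal admissible orbifolds with invariant trace field $K$ can be listed up to isometry as $M_1,\dots,M_q$, in such a way that
\[\vol(M_i)=\beta_i\,z(K)\,w(K)^{3/2}\]
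and the partition is the one given by commensurability.
\end{proposition}
\begin{proof}
Let $K,K'$ have the same type, and identify $K_S=K'_S$ as in Proposition \ref{prop:transfer}. This respects $\sigma$. By that proposition and Lemma \ref{lem:obstruction}, for all $B$ and $D$ the integral embeddings into $B_K$ and into $B_{K'}$ determine the same set of $\cG^1$--conjugacy classes.

When $D=B$, the integral embeddings into $B_K$ are the restrictions of the maps $\Int(g)$ with $g\in\Lambda_K$. Hence $\overline\Lambda_{K,j}=\overline\Lambda_{K',j}$ for every $j$. By Lemma \ref{lem:contain}, a compact open subgroup $U$ gives groups over $K$ and $K'$ which contain conjugates of the same members of $\cF$. So the set in Lemma \ref{lem:maximal}(1) is the same for both fields. The volumes are given by Proposition \ref{prop:volume}. Groups with labels $j$ and $j'$ are commensurable exactly when $B_j\otimes K\cong B_{j'}\otimes K$. Both algebras split outside $S$, so this is decided by $K_S$.
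\end{proof}

\begin{proposition}\label{prop:exponent}
The least value of $\dim W$ among the types $(\delta,W,c)$ with a nonempty list is $r$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be admissible with invariant trace field $K$ and subgroups $\Delta_1,\dots,\Delta_s$. Conjugate so that $\Delta_1\in\cF_1$, and let $B$ be its algebra. As in the two lemmas above, $\Gamma<\Gamma_U$ for some $U$, and each $\Delta_i$ is the image of a member of $\cF_i$ under an integral embedding $\phi_i$. Let $W$ be the span of the classes $\lambda(\phi_i)=\lambda(\Delta_1,\Delta_i)$. By Lemma \ref{lem:obstruction}, $W\subset W(K)$. Hence $r\le\dim W(K)$.

Now choose $\Gamma$ and the $\Delta_i$ so that $\dim W=r$. For each $a\in\Sigma\setminus W$, Chebotarev's theorem gives infinitely many primes in $\cP_W$ at which $a$ is not a square. Choose two of them with the same value of $\rho_W$, taking all chosen primes distinct and outside $T(K)$. Adjoining these to $T(K)$ gives a set $T'$ with $W(T')=W$ and $\rho_W(T')=\rho_W(T(K))$. Let $K'$ be the field given by Lemma \ref{lem:theta}.

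By Proposition \ref{prop:transfer}, each $\phi_i$ is $\cG^1$--conjugate to an integral embedding into $B_{K'}$. So $\Delta_i$ lies in $\overline\Lambda_{K'}$, and hence in $U'=U\cap\overline\Lambda_{K'}$. By Lemma \ref{lem:contain}, the group $\Lambda_{K'}\cap U'$ is admissible. It lies in a maximal lattice, so the type of $K'$ has a nonempty list, and $\dim W(K')=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:list}, $G(V)$ is a finite sum of terms
\[\#\{K\text{ of a given type}:\beta\,z(K)\,w(K)^{3/2}<V\},\]
one for each entry $\beta$ of each list. The same is true of $F(V)$, with one term for each block of each partition and with $\beta$ the least entry of the block. We treat $F$; the argument for $G$ is identical.

Let $F_S(V)$ be the sum obtained on replacing $z(K)$ by $1$, and put $f(V)=V^{2/3}(\log V)^{2^{2/3-r}-1}$. Propositions \ref{prop:count} and \ref{prop:exponent} give $F_S(V)\sim c_Sf(V)$ with $c_S>0$. Since $F_S(V/z_S)\le F(V)\le F_S(V)$,
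\[c_S\,z_S^{-2/3}\le\liminf_{V\to\infty}\frac{F(V)}{f(V)}\le\limsup_{V\to\infty}\frac{F(V)}{f(V)}\le c_S.\]
The two middle terms are thus positive and finite, and their ratio is at most $z_S^{2/3}$. They do not depend on $S$, and $z_S\to1$ as $S$ grows. So they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
The principal congruence subgroup $\Delta$ of level $2$ in $\PSL(2,\bfZ)$ is free of rank two and has coarea $2\pi$. It has subgroups of every index, all preserving the same plane. Since it lies in the Bianchi groups, $r(\cA)=0$, and the upper bound follows from Theorem \ref{thm:main}.

For the lower bound take $k=\bfQ$, $S=\{2,\infty\}$ and $\cO=\M(2,\bfZ[1/2])$. Let $K$ have the same type as $\bfQ(\sqrt{-15})$. Then $K_f=\bfQ_2\times\bfQ_2$ and $W(K)$ is trivial. Let $U<\cG^1$ be the image of the product of two copies of the level $2$ subgroup of $\SL(2,\bfZ_2)$, so that $\Delta<\Gamma_U$. On $U$ we have $\tr^2/\det\equiv4\pmod8$, whereas a nontrivial element of finite order in $\PGL(2,K)$ has $\tr^2/\det\in\{0,1,2,3\}$. So $\Gamma_U$ is torsion-free. Its covolume is $\ll w(K)^{3/2}$ by Proposition \ref{prop:volume}, and distinct fields give distinct classes. Now apply Proposition \ref{prop:count}.
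\end{proof}

\section{Proof of Theorem \ref{thm:rank}}

Let $k=\bfQ(\sqrt2,\sqrt5)$. It has a single dyadic prime $\pp_0$, of norm $4$, and no primes of norm $3$ or $5$. Factoring $\zeta_k$ into Dirichlet $L$--functions gives $\zeta_k(-1)=(-\frac1{12})(-\frac25)(-1)(-14)=\frac7{15}$.

We use a classical observation: if a number field has odd narrow class number, then so does any quadratic extension in which exactly one finite prime ramifies. Otherwise the extension would have a quadratic extension, unramified at all finite primes and abelian over the base. The inertia field of the ramified prime would then be a quadratic extension of the base unramified at all finite primes, which is impossible.

Applying this to $\bfQ\subset\bfQ(\sqrt5)\subset k$ shows that $k$ has odd narrow class number. In particular it has units of every signature, so there is a Kleinian extension $K=k(\sqrt u)$ with $u$ a unit. Some finite prime ramifies in $K/k$, and it can only be $\pp_0$. So $K$ also has odd narrow class number.

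Let $D$ be a Fuchsian algebra over $k$. By Borel's description of the maximal groups \cite{Borel} (see \cite[Ch 11]{MR}), each arithmetic Fuchsian group with algebra $D$ lies in the orientation preserving normalizer of an Eichler order of square-free level $\mathfrak n$. As the narrow class number is odd, this normalizer has coarea
\begin{equation}\label{eq:area}
\frac{7\pi}{30}\prod_{\pp\in\Ram_f(D)}\frac{\N(\pp)-1}2\ \prod_{\mathfrak q\mid\mathfrak n}\frac{\N(\mathfrak q)+1}2.
\end{equation}
The norm one group of a maximal order has coarea $\frac{7\pi}{30}\prod_{\pp\in\Ram_f(D)}(\N(\pp)-1)$. Note that $\abs{\Ram_f(D)}$ is odd, since $D$ ramifies at three real places.

Let $D_0$ be the Fuchsian algebra with $\Ram_f(D_0)=\{\pp_0\}$, and let $\Delta_0$ be the orientation preserving normalizer of a maximal order. It has coarea $7\pi/20$, or Euler characteristic $-7/40$. A Fuchsian group which is not a triangle group has Euler characteristic equal to $-1/6$ or at most $-1/4$. The only solution of $1/a+1/b+1/c=33/40$ with $a\le b\le c\le\infty$ is $(2,5,8)$. So every Fuchsian group of coarea $7\pi/20$ is a $(2,5,8)$ triangle group, and is conjugate to $\Delta_0$ (compare \cite{Ta}).

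Using Dirichlet's theorem, choose primes $p_1,\dots,p_r$ in turn with
\[p_i\equiv-1\pmod{120\,n_1\cdots n_{i-1}},\qquad\text{where } n_i=(p_i-1)/2.\]
The $n_i$ are prime to $30$ and to each other. We claim that
\[\cA=\Big\{\frac{7\pi}{20},\ \frac{7\pi}{30}(p_1-1),\ \dots,\ \frac{7\pi}{30}(p_r-1)\Big\}\]
has the required properties. The example in the theorem is $r=1$, $p_1=239$.

We first show that these areas occur together. Each $p_i$ splits completely in $k$. The product of the quadratic residue symbols of $u$ at the primes above $p_i$ is $\big(\frac{\N_{k/\bfQ}(u)}{p_i}\big)=\big(\frac{-1}{p_i}\big)=-1$. So some prime $\pp_i$ above $p_i$ is inert in $K$. Let $D_i$ be the Fuchsian algebra with $\Ram_f(D_i)=\{\pp_i\}$, and let $\Delta_i$ be the norm one group of a maximal order. Its coarea is $\frac{7\pi}{30}(p_i-1)$.

The algebras $D_0\otimes K,\dots,D_r\otimes K$ split at every finite prime, so we may identify them. Each $\Delta_i$ normalizes a maximal order of this algebra. For $i\geq1$ this is clear, as $\Delta_i$ comes from the units of an order. The group $\Delta_0$ normalizes an order which is maximal at every odd prime. At the dyadic prime of $K$ it is bounded, and its reduced norms lie in $k$ and so have even valuation. It thus acts on the tree without inversions and fixes a vertex. Since $K$ has odd narrow class number, all maximal orders are conjugate \cite[\S6.7]{MR}. The normalizer of one of them therefore contains a conjugate of every $\Delta_i$.

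It remains to show that $r(\cA)\ge r$. Suppose that an arithmetic Kleinian group has Fuchsian subgroups $\Delta_0',\dots,\Delta_r'$ with the given coareas, in the given order. Then $\Delta'_0$ is conjugate to $\Delta_0$, so all of them have invariant trace field $k$. Let $D_i'$ be the algebra of $\Delta_i'$, for $i\geq1$. By \eqref{eq:area},
\[2n_i=m\prod_{\pp\in\Ram_f(D_i')}\frac{\N(\pp)-1}2\ \prod_{\mathfrak q\mid\mathfrak n}\frac{\N(\mathfrak q)+1}2\]
for some level $\mathfrak n$ and some integer $m$. The prime $\pp_0$ would contribute $3/2$ or $5/2$, so it does not appear. All the factors are then integers, and $(\N(\pp)-1)/2$ divides $2n_i$ for each $\pp\in\Ram_f(D_i')$. A prime ramifying in two of the $D_i'$ would have $(\N(\pp)-1)/2$ dividing $2$, and hence norm $3$ or $5$. There is no such prime.

So the sets $\Ram_f(D_i')$ are nonempty, pairwise disjoint, and do not contain $\pp_0$. The classes $[D_0]+[D_i']$ are therefore linearly independent. By \eqref{eq:brauer}, so are the $r$ classes $\lambda(\Delta_0',\Delta_i')$. \qed

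\section{Proof of Theorem \ref{thm:nonarith}}

We use Andreev's theorem \cite{RHD} in its dual form. Let $X$ be a simplicial triangulation of the sphere with at least six vertices, and label its edges with angles in $(0,\pi/2]$. Call a cycle \emph{prismatic} if no two of its edges lie in a common triangle. Suppose that the labels sum to more than $\pi$ around each triangle, to less than $\pi$ along each prismatic $3$--cycle, and to less than $2\pi$ along each prismatic $4$--cycle. Then there is a compact hyperbolic polyhedron dual to $X$ with these dihedral angles.

Suppose that $A_i$ is the coarea of a Fuchsian group of genus $g$ with $c$ cusps and cone orders $m_1,\dots,m_l$. By Gauss--Bonnet there is a compact hyperbolic polygon $P_i$ of area $A_i/2$ whose angles are $\pi/m_1,\dots,\pi/m_l$ together with $4g+2c$ right angles. Choose a Euclidean convex $3$--polytope with pairwise disjoint faces $Q_1,\dots,Q_s$, where $Q_i$ has as many sides as $P_i$. For instance, place the vertices of the $Q_i$ on the boundaries of small disjoint caps of a round sphere, add a few points outside the caps, and take the convex hull. Let $X$ be obtained by coning off every face of this polytope.

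Fix an integer $N\geq5$. Label the edges at the cone points with $\pi/2$, and the edges of $Q_i$ with the angles of $P_i$. Label all other edges $\pi/N$, and call them \emph{ordinary}. There is an ordinary edge at every vertex of the polytope. We now check Andreev's conditions.

Each triangle has two right angles, so its labels sum to more than $\pi$. A $3$--cycle through a cone point bounds a triangle. Any other $3$--cycle either bounds some $Q_i$ or has at least two ordinary edges, and in both cases its labels sum to less than $\pi$.

Consider a $4$--cycle with all labels equal to $\pi/2$, and hence with no ordinary edge. It cannot bound a $Q_i$, as $P_i$ is hyperbolic. So it has the form $v,x,y,z$, where $v$ is the cone point of a face $Q$ containing $x$ and $z$. If $y$ is a vertex of $Q$, then $vx$ and $xy$ lie in a triangle. Otherwise $y$ is the cone point of another face, or the edges $xy$ and $yz$ belong to some $Q_i\neq Q$. Then $x$ and $z$ lie on two distinct faces, so they span an edge, and $vx$ and $vz$ lie in a triangle. In neither case is the cycle prismatic.

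We obtain a compact Coxeter polyhedron. Let $\Gamma_N$ be the orientation preserving subgroup of its reflection group. The face dual to the cone point of $Q_i$ is perpendicular to its neighbors and has the angles of $P_i$. The reflections in those neighbors generate a group whose orientation preserving subgroup is Fuchsian of coarea $A_i$. So $\cA\subset\TGA(\bfH^3/\Gamma_N)$.

The combinatorial type of the polyhedron does not depend on $N$, so it can be cut into a bounded number of tetrahedra. Hence $\covol(\Gamma_N)$ is bounded. On the other hand $\Gamma_N$ contains a rotation through $2\pi/N$, so its invariant trace field contains $\cos(2\pi/N)$. The degrees of these fields tend to infinity, and the $\Gamma_N$ lie in infinitely many commensurability classes. \qed

\section{Final Remarks}

The constants in Theorem \ref{thm:main} are obtained as limits over $S$. We have not evaluated them, and the proof gives no error term. Two further counting problems are also left open. In both of them the groups of least covolume need not be maximal, so Lemma \ref{lem:maximal} does not apply.

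\textbf{Question 1.} Does the count of manifolds in Corollary \ref{cor:manifold} satisfy an asymptotic formula?

\textbf{Question 2.} Does Theorem \ref{thm:main} have an analogue for $F(V)$ in which each Fuchsian subgroup is required to be the full stabilizer of its oriented plane?

\begin{thebibliography}{99}

\bibitem{BR} R. Balasubramanian and K. Ramachandra, \emph{On the number of integers $n$ such that $nd(n)\le x$}, Acta Arith. \textbf{49} (1988), 313--322.

\bibitem{Borel} A. Borel, \emph{Commensurability classes and volumes of hyperbolic $3$--manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981), 1--33.

\bibitem{CF} T. Chinburg and E. Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. \textbf{60} (1999), 33--44.

\bibitem{CHLR} T. Chinburg, E. Hamilton, D. D. Long, and A. W. Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic $3$--manifolds}, Duke Math. J. \textbf{145} (2008), 25--44.

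\bibitem{JM} D. G. James and C. Maclachlan, \emph{Fuchsian subgroups of Bianchi groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1989--2002.

\bibitem{Kr} N. Kr\"amer, \emph{Imagin\"arquadratische Einbettung von Ordnungen rationaler Quaternionenalgebren, und die nichtzyklischen endlichen Untergruppen der Bianchi-Gruppen}, preprint.

\bibitem{LMM} B. Linowitz, D. B. McReynolds, and N. Miller, \emph{Areas of totally geodesic surfaces of hyperbolic $3$--orbifolds}, arXiv:1707.03079. Numbering refers to the arXiv version.

\bibitem{LMPT} B. Linowitz, D. B. McReynolds, P. Pollack, and L. Thompson, \emph{Systoles of arithmetic hyperbolic surfaces and $3$--manifolds}, arXiv:1504.05257.

\bibitem{LM} B. Linowitz and J. S. Meyer, \emph{Systolic surfaces of arithmetic hyperbolic $3$--manifolds}, arXiv:1506.08341.

\bibitem{MR2} C. Maclachlan and A. W. Reid, \emph{Parametrizing Fuchsian subgroups of the Bianchi groups}, Canad. J. Math. \textbf{43} (1991), 158--181.

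\bibitem{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic $3$--manifolds}, Grad. Texts in Math. 219, Springer, 2003.

\bibitem{McR} D. B. McReynolds and A. W. Reid, \emph{The genus spectrum of a hyperbolic $3$--manifold}, arXiv:0901.4086.

\bibitem{Na} W. Narkiewicz, \emph{Elementary and analytic theory of algebraic numbers}, 3rd ed., Springer, 2004.

\bibitem{RHD} R. K. W. Roeder, J. H. Hubbard, and W. D. Dunbar, \emph{Andreev's theorem on hyperbolic polyhedra}, Ann. Inst. Fourier \textbf{57} (2007), 825--882.

\bibitem{St} P. Stevenhagen, \emph{Redei reciprocity, governing fields and negative Pell}, Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022), 627--654.

\bibitem{Ta} K. Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 201--212.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

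\bibitem{Wi} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}

\end{document}
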